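# Nonlocal equations without nonconstant continuous solutions, and the exact threshold for continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre and Snelson showed that nonsymmetric integro-differential equations of order $\alpha<1$, with kernels comparable to that of the fractional Laplacian, admit no a priori modulus of continuity. We construct a single such operator, with a coefficient Hölder continuous in $x$, for which every bounded solution that is continuous near the origin is constant. This can be done with a coefficient of modulus $\sigma$ if and only if $\int_0 dr/(r^\alpha\sigma(r))<\infty$. We also settle the endpoint $\alpha=1$ for measurable kernels. There Hölder continuity fails, and the optimal modulus is $|\log r|^{-2\lambda/(\Lambda-\lambda)}$ in every dimension, where $\lambda<\Lambda$ are the ellipticity constants.

## 1. Introduction

Fix $n\ge1$ and $0<\lambda<\Lambda$, and put $d\nu=|y|^{-n-\alpha}dy$. For a Borel function $k:\mathbb R^n\times\mathbb R^n\to[\lambda,\Lambda]$ let

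$$L_ku(x)=\int_{\mathbb R^n}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\mathbf 1_{B_1}(y)\big)\,k(x,y)\,d\nu(y).$$

No symmetry of $k$ is assumed. Let $M^+$ and $M^-$ be the supremum and infimum of these operators. Solutions are bounded Borel functions on $\mathbb R^n$, and equations are understood in the viscosity sense (Section 2).

### Previous results

For kernels even in $y$, Hölder estimates go back to Bass and Levin [2]; see also [3]. Without symmetry the following is known.

* **$1<\alpha<2$.** Hölder estimates hold [4, 13].
* **$\alpha=1$.** Hölder estimates hold if $\int_{B_1\setminus B_r}y\,k(x,y)\,d\nu$ is bounded uniformly in $x$ and $r$ (Chang Lara [4]). The more general results of Schwab–Silvestre [13] and Kim–Schleef–Schwab [9] also assume cancellation at this order. Szczypkowski [18] and Minecki–Szczypkowski [12] construct fundamental solutions without cancellation, but require regularity of $k$ in $x$.
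* **$0<\alpha<1$.** Silvestre and Snelson [16] proved that for each modulus of continuity $\eta$ there are a kernel $k$ and a solution of $L_ku=0$ in $B_1$, with $|u|\le1$, that violates $\eta$ at the origin. Their kernel depends on $\eta$, and their solution is continuous.

For $\alpha<1$ the gradient term acts as a drift, so drift–diffusion equations are closely related. For those, Silvestre proved Hölder estimates when the drift is $C^{1-\alpha}$ [14]. Higher regularity holds above this exponent [15, 10]. Below it, weak uniqueness for the associated process can fail (Tanaka–Tsuchiya–Watanabe [19]), and parabolic solutions can lose continuity (Silvestre–Vicol–Zlatoš [17]). Integral conditions on slightly supercritical dissipation appear in [5] and [17, Theorem 1.5].

### New results

A *concave modulus* is a continuous, concave, nondecreasing function $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$ and $\sigma>0$ elsewhere. Let $\mathcal K_\sigma$ be the set of $k$ as above such that

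$$|k(x,y)-k(z,y)|\le\sigma(|x-z|)\qquad\text{for all }x,z,y.$$

**Theorem 1.** *Let $0<\alpha<1$ and let $\sigma$ be a concave modulus with*

$$\int_0^1\frac{dr}{r^\alpha\sigma(r)}<\infty.\tag{1}$$

*There are a continuous $k\in\mathcal K_\sigma$ and a closed null set $Z\subset\mathbb R^n$, with $k$ smooth for $x\notin Z$, that have the following property. Let $\Omega$ be any open neighborhood of $0$ and let $f\in C^{1-\alpha}(\Omega)$. If $u$ is bounded, continuous in $\Omega$, and solves $L_ku=f$ in $\Omega\setminus Z$, then $u$ is constant a.e. in $\mathbb R^n$ and $f=0$.*

In particular, $L_ku=1$ has no continuous solution in any neighborhood of $0$. The Dirichlet problem for $L_ku=0$ in $B_1$ has no solution continuous in $B_1$ unless the exterior datum is a.e. constant.

Condition (1) is also necessary.

**Theorem 2.** *Let $0<\alpha<1$, suppose the integral in (1) diverges, and let $k\in\mathcal K_\sigma$.*

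*(a) There are $c,C>0$, depending only on $n,\alpha,\lambda,\Lambda$, such that every solution of $L_ku=f$ in $B_1$ satisfies*

$$|u(x)-u(z)|\le C\big(\|u\|_\infty+\|f\|_\infty\big)\exp\Big(-c\int_{|x-z|}^1\frac{ds}{s+s^\alpha\sigma(s)}\Big),\qquad x,z\in B_{1/2}.$$

*The exponential tends to $0$ with $|x-z|$.*

*(b) For every ball $B$, every $f\in C(\overline B)$ and every bounded Borel $g$, there is a solution of $L_ku=f$ in $B$ that is continuous in $B$ and equals $g$ outside $B$. It satisfies $\|u\|_\infty\le\|g\|_\infty+C_B\|f\|_\infty$.*

For example, Theorem 1 applies to $\sigma(r)=r^\beta$ when $0<\beta<1-\alpha$. If $\sigma(r)\asymp r^{1-\alpha}|\log r|^\beta$ near $0$, then Theorem 1 applies for $\beta>1$ and Theorem 2 for $\beta\le1$.

**Theorem 3.** *Let $\alpha=1$ and $\gamma=2\lambda/(\Lambda-\lambda)$.*

*(a) If $M^+u\ge-F$ and $M^-u\le F$ in $B_1$ for a constant $F\ge0$, then*

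$$|u(x)-u(z)|\le C(n,\lambda,\Lambda)\big(\|u\|_\infty+F\big)\Big(\log\frac2{|x-z|}\Big)^{-\gamma},\qquad x,z\in B_{1/2}.$$

*(b) There are a kernel $k$, a constant $c>0$, and a continuous solution $u=u(x_1)$ of $L_ku=0$ in $B_1$, with $|u|\le1$, such that*

$$u(x)\sim c\,\operatorname{sgn}(x_1)\,\big|\log|x_1|\big|^{-\gamma}\qquad\text{as }x_1\to0.$$

*Thus the modulus in (a) is optimal, and solutions need not be Hölder continuous.*

To my knowledge these three theorems are new, except that the Hölder range $\sigma(r)\lesssim r^{1-\alpha}$ of Theorem 2 is an analogue of [14]. The next corollary gives actual discontinuous solutions. It also recovers the theorem of [16] within the smaller class $\mathcal K_\sigma$.

**Corollary 4.** *Assume the hypotheses of Theorem 1, and let $k,Z$ be as there.*

*(a) For every bounded Borel $g$ there is a solution of $L_ku=0$ in $B_1\setminus Z$ with $u=g$ outside $B_1$. Unless $g$ is a.e. constant outside $B_1$, no representative of $u$ is continuous in a neighborhood of $0$.*

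*(b) For every modulus of continuity $\eta$ there are $\tilde k\in\mathcal K_\sigma$, smooth in $x$, and a solution of $L_{\tilde k}u=0$ in $B_1$, with $|u|\le1$, that violates $\eta$ at the origin.*

**Methods.** For Theorem 1 we place a small repelling drift in each gap of a Cantor set. Continuity across that gap forces a prescribed linear functional of $u$ to be small. Running through a dense family of functionals then forces $u$ to be constant.

Repelling drifts appear in [19], and comparison with odd barriers in [17]. The estimates use the Ishii–Lions method [8, 1] with a coupling of jump measures, an idea used in [7, 11]. The device of adding a truncated linear function in Section 7 is taken from [16].

## 2. Conventions

Write $\delta_pu(x,y)=u(x+y)-u(x)-p\cdot y\,\mathbf 1_{B_1}(y)$. Let $u$ be bounded on $\mathbb R^n$ and continuous in an open set $\Omega$. We say that $L_ku\ge f$ in $\Omega$ if

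$$\int\delta_pu(x,y)\,k(x,y)\,d\nu\ge f(x)\tag{2}$$

whenever a $C^2$ function touches $u$ locally from above at $x\in\Omega$ with gradient $p$. At such a point $(\delta_pu)^+$ is $\nu$-integrable, so (2) makes sense and implies absolute convergence. By monotone convergence, this is equivalent to the usual viscosity definition (cf. [3]).

Supersolutions are defined symmetrically, and a solution is both a subsolution and a supersolution. For $M^+$ the integrand is $\Lambda(\delta_pu)^+-\lambda(\delta_pu)^-$; for $M^-$ the two constants are interchanged. An explicit drift term is evaluated with $p$ in place of $\nabla u$.

For a unit vector $e$, polar coordinates show that the image of $\nu$ under $y\mapsto y\cdot e$ is

$$\kappa|s|^{-1-\alpha}ds,\qquad \kappa=\int_{\mathbb S^{n-1}}(\theta_1)_+^\alpha\,d\theta.\tag{3}$$

We write $x=(x_1,x')$ and $\bar x=(-x_1,x')$, and call $v$ *odd* if $v(\bar x)=-v(x)$. Functions of one variable are regarded as functions of $x_1$. Put $w_R(t)=\max(-R,\min(t,R))$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$.

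## 3. One repelling hyperplane

In this section $0<\alpha<1$, and $\sigma$ is a concave modulus that is smooth on $(0,\infty)$ and satisfies (1). We have

$$\sigma(d)\min(1,t/d)\le\sigma(t),\qquad \frac{t^{1-\alpha}}{\sigma(t)}\le\int_0^t\frac{ds}{s^\alpha\sigma(s)}\to0\quad\text{as }t\to0.\tag{4}$$

Define

$$Iv(x)=\int\big(v(x+y)-v(x)\big)\,d\nu,\qquad S_d(t)=\operatorname{sgn}(t)\,\sigma(|t|)\,\chi(|t|/d).$$

Since $\nu$ is even, $I$ is the operator $L_k$ with $k\equiv1$. We also have

$$|S_d(t)-S_d(t')|\le6\,\sigma(|t-t'|).\tag{5}$$

Indeed, we may assume $t,t'\in[-2d,2d]$. With $h=|t-t'|$, the left side is then at most $2\sigma(h)+\sigma(2d)\min(1,2h/d)$, and (4) applies.

**Lemma 5.** *Let $\rho,\epsilon\in(0,1]$ and $M>0$. Put $Q=\{|x_1|<\rho,\ |x'|<\rho\}$ and $Q^+=Q\cap\{x_1>0\}$. There is $d\in(0,\rho/3)$ such that, with $b=\epsilon S_d$, no pair $u,F$ satisfies all of the following:*

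* *$|u|\le M$ in $\mathbb R^n$, and $u$ and $F$ are continuous on $\overline Q$;*
* *$Iu+b(x_1)\partial_1u=F$ in $Q\setminus\{x_1=0\}$;*
* *$F(\bar x)-F(x)\ge\sigma(x_1)$ in $Q^+$.*

**Proof.** We build an odd barrier from three pieces and compare it with $u(x)-u(\bar x)$. Write $t=x_1$.

*Step 1: localization.* Choose a smooth $\zeta:\mathbb R^{n-1}\to[0,1]$ with $\zeta(0)=0$ and $\zeta=1$ for $|x'|\ge\rho$. If $n=1$, take $\zeta=0$. For $t>0$,

$$I(\zeta\operatorname{sgn})(x)=\zeta(x')\,I(\operatorname{sgn})(t)+\int\operatorname{sgn}(t+y_1)\big(\zeta(x'+y')-\zeta(x')\big)\,d\nu .$$

The first term is nonpositive. In the second, the regions $y_1>t$ and $y_1<-t$ cancel. Symmetrizing the remaining region in $y'$ gives

$$I(\zeta\operatorname{sgn})(x)\le C_\rho\, t\int_{\mathbb R^{n-1}}\frac{\min(1,|y'|^2)}{|y'|^{n+\alpha}}\,dy'\le C_\rho'\,t.$$

The integral converges because $\alpha<1$. By (3) and integration by parts, for $0<t<\rho$,

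$$Iw_\rho(t)=-\frac\kappa\alpha\int_{\rho-t}^{\rho+t}s^{-\alpha}ds\le-\frac{2\kappa\, t}{\alpha(2\rho)^\alpha}.$$

Hence, for a large $N$ independent of $d$, the odd function

$$\Psi(x)=(2M+1)\zeta(x')\operatorname{sgn}(x_1)+Nw_\rho(x_1)$$

satisfies $I\Psi\le0$ and $\partial_1\Psi=N$ in $Q^+$, and $\Psi\ge2M+1$ in $\{x_1>0\}\setminus Q$.

*Step 2: a steep slope.* Fix an odd $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta(t)=t$ on $[-2,2]$. The function $I\vartheta$ is odd, bounded and Lipschitz, so $|I\vartheta(t)|\le C_1\min(1,|t|)$. Put

$$\Theta(t)=\frac{d^\alpha\sigma(d)}{2C_1}\,\vartheta(t/d).$$

By scaling and (4), $|I\Theta(t)|\le\sigma(t)/2$ for $t>0$. On $[0,2d]$ we have $\Theta'=d^{\alpha-1}\sigma(d)/(2C_1)$, which tends to $\infty$ as $d\to0$ by (4).

*Step 3: an approximate jump.* Let $H\ge0$ be bounded, concave and nondecreasing on $[0,\infty)$, and let $V(t)=\operatorname{sgn}(t)H(|t|)$. On $[t/2,\infty)$ the slope of $H$ is at most $2\|H\|_\infty/t$. Splitting the integral at $|y_1|=t/2$ therefore gives

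$$|IV(t)|\le C_2\|H\|_\infty t^{-\alpha}\qquad(t>0),$$

with $C_2=C_2(n,\alpha)$. For $\tau>0$ let $V_\tau$ correspond in this way to

$$H_\tau(t)=J\frac t{t+\tau}+\int_0^t\frac{\chi(s/d)}{s^\alpha\sigma(s)}\,ds,\qquad J=\int_0^{2d}\frac{ds}{s^\alpha\sigma(s)}.$$

Then $0\le H_\tau\le2J$, and $J\to0$ as $d\to0$ by (1). Put $\mu=d^\alpha\sigma(d)/2$. Now fix $d<\rho/3$ so small that

$$\Theta'\ge N\text{ on }[0,2d],\qquad 2C_2J\le\epsilon,\qquad\|\Theta\|_\infty+2\mu J\le1.$$

For $0<t\le d$ we have $bV_\tau'\ge\epsilon t^{-\alpha}\ge|IV_\tau|$. For $t>d$ we have $bV_\tau'\ge0$ and $\mu|IV_\tau|\le\mu d^{-\alpha}\le\sigma(t)/2$. So $\mu(IV_\tau+bV_\tau')\ge-\sigma(t)/2$ for all $t>0$.

Let $\Phi=-\Psi+\Theta+\mu V_\tau$. This function is bounded, odd, and smooth in $Q^+$. Since $b\,(\Theta'-N)\ge0$ for $t>0$, the three steps give

$$I\Phi+b\,\partial_1\Phi\ge-\sigma(x_1)\quad\text{in }Q^+.\tag{6}$$

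Moreover, $\Phi\le-2M$ in $\{x_1>0\}\setminus Q$. The restriction $\Phi|_{Q^+}$ extends continuously to $\overline{Q^+}$, with nonpositive values on $\{x_1=0\}$. Finally,

$$\Phi(te_1)\ge\mu J\frac t{t+\tau}\qquad(0<t\le2d).\tag{7}$$

*Step 4: comparison.* Suppose that $u,F$ exist. Put $v(x)=u(\bar x)+\Phi(x)$ and $G=v-u$, so that $G$ is odd. We claim that $G\le0$ in $\{x_1>0\}$.

Since $b$ is odd, $u(\bar x)$ solves the equation with right side $F(\bar x)$. By (6) and the hypothesis on $F$,

$$Iv+b\,\partial_1v\ge F\quad\text{in }Q^+.$$

Suppose $m=\sup_{x_1>0}G>0$. We have $G\le0$ in $\{x_1>0\}\setminus Q$, and the continuous extension of $G|_{Q^+}$ is nonpositive on $\partial Q^+$. Using continuous extensions, maximize

$$v(x)-u(z)-\tfrac j2|x-z|^2$$

over $\overline{Q^+}\times\overline{Q^+}$, and let $(x^j,z^j)$ be a maximizer. By the usual compactness argument, along a subsequence $j|x^j-z^j|^2\to0$ and $x^j,z^j\to x^0$, where $G(x^0)=m$. Thus $x^0\in Q^+$.

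Apply the two viscosity inequalities with the common gradient $j(x^j-z^j)$. Since $b$ is Lipschitz near $x^0_1$,

$$Iv(x^j)-Iu(z^j)\ge F(x^j)-F(z^j)-Cj|x^j-z^j|^2\to0 .$$

Fix $r$ with $B_{2r}(x^0)\subset Q^+$. By maximality, the jumps $|y|<r$ contribute a nonpositive amount to the left side for large $j$. The remaining integrals converge, because the convolution of a bounded function with an integrable one is continuous. Hence

$$\int_{|z-x^0|\ge r}\frac{G(z)-m}{|z-x^0|^{n+\alpha}}\,dz\ge0.\tag{8}$$

Write $G-m=(G-m\operatorname{sgn}z_1)+m(\operatorname{sgn}z_1-1)$. The first summand is odd and is nonpositive for $z_1>0$. Pair each $z\in\{z_1>0\}\setminus B_r(x^0)$ with $\bar z$, which is farther from $x^0$. These pairs contribute a nonpositive amount, and the unpaired ball $B_r(\bar x^0)$ contributes $O(r^n)$. The second summand contributes $-2m\kappa(x_1^0)^{-\alpha}/\alpha$. This contradicts (8) for small $r$, and the claim follows.

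The claim holds for every $\tau>0$. Letting $\tau\to0$ in (7) gives

$$u(te_1)-u(-te_1)\ge\mu J>0\qquad(0<t\le2d),$$

which contradicts the continuity of $u$ at $0$. ∎

## 4. Proof of Theorem 1

Denote the given modulus by $\hat\sigma$. Put $\sigma(r)=c_0\int\hat\sigma(rs)\varrho(s)\,ds$, where $\varrho\in C_c^\infty(1/2,1)$ is a probability density and $c_0>0$ will be small. Then $\sigma$ is a concave modulus, smooth on $(0,\infty)$, and $c_0\hat\sigma/2\le\sigma\le c_0\hat\sigma$. So Section 3 applies to $\sigma$.

**The kernel.** For $\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ define

$$T_\phi u(x)=\int\big(u(x+y)-u(x)\big)\phi(y)\,d\nu.$$

If $u$ is bounded and is continuous in $\Omega$, then $T_\phi u$ is continuous in $\Omega$.

Let $X$ be the space of such $\phi$ with $\int_{B_1}y\,\phi\,d\nu=0$. Choose a countable $L^1(\nu)$-dense subset $\mathcal F$ of $\{\phi\in X:|\phi|\le1\}$. Let $(\phi_j)_{j\ge1}$ be a sequence in $\mathcal F$ in which every element occurs infinitely often. Also fix $\phi_0\in C_c^\infty(B_1\setminus\{0\})$ with $\int y\,\phi_0\,d\nu=-e_1$; a suitable radial bump multiplied by $-y_1$ will do.

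Let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set, and let $\mathcal M_j$ be the set of midpoints of its gaps of length $3^{-j}$. Put $\rho_j=3^{-j}/5$. Let $d_j$ be given by Lemma 5 with $\rho=\rho_j$, $\epsilon=1/j$ and $M=j$, and put $b_j=S_{d_j}/j$. With $\bar k=(\lambda+\Lambda)/2$, define

$$k(x,y)=\bar k\Big(1+\sum_{j\ge1}\sum_{m\in\mathcal M_j}\big[S_{\rho_j}(x_1-m)\,\phi_j(y)+b_j(x_1-m)\,\phi_0(y)\big]\Big),$$

$$Z=\Big\{x:\ x_1\in\mathcal C\cup\bigcup_j\mathcal M_j\Big\}.$$

The set $Z$ is closed and null. As a function of $x_1$, each bracket is supported inside its own gap. It is bounded by $D\sigma(3^{-j})$, where $D=1+\|\phi_0\|_\infty$. Hence the series converges uniformly and $k$ is continuous. Off $Z$, the function $k$ is smooth, and it is locally Lipschitz in $x$ uniformly in $y$.

At most two brackets contribute to $k(x,y)-k(z,y)$. By (5),

$$|k-\bar k|\le\bar kD\sigma(1),\qquad|k(x,y)-k(z,y)|\le12\,\bar kD\,\sigma(|x-z|).$$

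For small $c_0$ we therefore have $\lambda\le k\le\Lambda$ and $k\in\mathcal K_{\hat\sigma}$.

If $m\in\mathcal M_j$ and $t=x_1-m\in(-\rho_j,\rho_j)$, the moment conditions on $\phi_j$ and $\phi_0$ give

$$\bar k^{-1}L_ku=Iu+b_j(t)\,\partial_1u+\operatorname{sgn}(t)\sigma(|t|)\,T_{\phi_j}u+b_j(t)\,T_{\phi_0}u.\tag{9}$$

**Rigidity.** Let $u,f,\Omega$ be as in the theorem, and let $a\in\Omega$ with $a_1\in\mathcal C$. We claim that

$$T_\phi u(a)=0\qquad\text{for all }\phi\in\mathcal F.\tag{10}$$

If not, multiply $u$ and $f$ by a constant so that $T_\phi u(a)=1$ for some $\phi\in\mathcal F$. Let $j\to\infty$ along the indices with $\phi_j=\phi$. Choose $m_j\in\mathcal M_j$ with $|m_j-a_1|\le3^{1-j}$. Let $Q_j$ be the cylinder of Lemma 5, with $\rho=\rho_j$, translated to have center $(m_j,a')$.

For large $j$ we have $\overline{Q_j}\subset\Omega$ and $|u|\le j$. Write $t=x_1-m_j$. By (9), $Iu+b_j(t)\partial_1u=F_j$ in $Q_j\setminus\{t=0\}$, where

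$$F_j=f/\bar k-\operatorname{sgn}(t)\sigma(|t|)\,T_\phi u-b_j(t)\,T_{\phi_0}u$$

is continuous on $\overline{Q_j}$.

Let $x^*$ be the reflection of $x$ in $\{t=0\}$. Uniformly for $x\in Q_j$ with $t>0$, as $j\to\infty$:

* $T_\phi u(x)$ and $T_\phi u(x^*)$ tend to $1$;
* $T_{\phi_0}u$ is bounded at both points, and $0\le b_j(t)\le\sigma(t)/j$;
* $|f(x^*)-f(x)|\le Ct^{1-\alpha}=o(\sigma(t))$, by (4).

Thus $F_j(x^*)-F_j(x)=(2+o(1))\sigma(t)\ge\sigma(t)$ for large $j$. This contradicts Lemma 5 and proves (10).

By density and homogeneity, (10) holds for all $\phi\in X$. A linear functional that vanishes on the common kernel of finitely many linear functionals is a linear combination of them. Hence there is $\xi_a\in\mathbb R^n$ such that

$$u(a+y)=u(a)+\xi_a\cdot y\,\mathbf 1_{B_1}(y)\qquad\text{for a.e. }y.$$

Apply this at $a=0$ and at a second admissible point $a\neq0$, which exists because $0$ is not isolated in $\mathcal C$. On the nonempty open set $B_1\setminus\overline{B_1(a)}$, the function $u$ is a.e. equal both to $u(0)+\xi_0\cdot x$ and to $u(a)$. So $\xi_0=0$, and $u=u(0)$ a.e. in $\mathbb R^n$.

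By continuity, $u=u(0)$ everywhere in $\Omega$. Testing with a constant gives $f=0$ in $\Omega\setminus Z$, and hence in $\Omega$. ∎

## 5. The continuity estimates

In this section $0<\alpha\le1$. Let $W$ be a concave modulus that is $C^1$ on $(0,1)$ and constant on $[1,\infty)$. For $0<r<1$ and $s\ge0$ put

$$\begin{aligned}\mathcal R_W(r,s)={}&-\frac{2^{1+\alpha}\lambda\kappa}{\alpha}\,\frac{W(r)}{r^\alpha}+C_*r^{1-\alpha}W'(r)\\&+s\Big[W'(r)\int_{B_1\setminus B_r}|y_1|\,d\nu+\int_{B_r^c}\big(W(r+|y|)-W(r)\big)\,d\nu\Big].\end{aligned}$$

Here $C_*=C_*(n,\alpha,\Lambda)$ is determined by the next proof. The exact coefficients of the first term and of the first integral produce the exponent in Theorem 3.

**Lemma 6.** *Let $v,u$ be bounded Borel functions. Suppose that $(\xi,\xi')\mapsto v(\xi)-u(\xi')-W(|\xi-\xi'|)$ attains its global maximum at $(x,z)$, with $r=|x-z|\in(0,1)$. Put $e=(x-z)/r$ and $p=W'(r)e$. Let $k_1,k_2:\mathbb R^n\to[\lambda,\Lambda]$ be Borel with $|k_1-k_2|\le s$. Then*

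$$\int\delta_pv(x,y)\,k_1\,d\nu-\int\delta_pu(z,y)\,k_2\,d\nu\le\mathcal R_W(r,s),$$

*provided both integrals converge absolutely.*

**Proof.** Put $a(y)=v(x+y)-v(x)$ and $b(y)=u(z+y)-u(z)$. Maximality gives

$$a(y)-b(\tilde y)\le W(|re+y-\tilde y|)-W(r)\qquad\text{for all }y,\tilde y.\tag{11}$$

Define $m(y)=\lambda\max(|y|,|y+re|)^{-n-\alpha}$ and

$$\mu_1=k_1|y|^{-n-\alpha}-m(y)\ge0,\qquad\mu_2=k_2|y|^{-n-\alpha}-m(-y)\ge0.$$

The quantity to be estimated equals $T_1+T_2+T_3+T_4$, where

$$\begin{aligned}T_1&=\int\big[a(y)m(y)-b(y)m(-y)\big]\,dy,\\
T_2&=\int_{B_r}\big[(a-p\cdot y)\mu_1-(b-p\cdot y)\mu_2-p\cdot y\,(m(y)-m(-y))\big]\,dy,\\
T_3&=\int_{B_r^c}(a\mu_1-b\mu_2)\,dy,\\
T_4&=-\int_{B_1\setminus B_r}p\cdot y\,(k_1-k_2)\,d\nu.\end{aligned}$$

*The term $T_1$.* We have $m(-y-re)=m(y)$. Using (11) with $\tilde y=y+re$,

$$T_1=\int\big[a(y)-b(y+re)\big]m(y)\,dy\le-W(r)\int m\,dy.$$

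By (3), $\int m\,dy=2\lambda\,\nu\{y\cdot e>r/2\}=2^{1+\alpha}\lambda\kappa r^{-\alpha}/\alpha$.

*The term $T_2$.* Use (11) with $\tilde y=0$ or with $y=0$, the concavity of $W$, and the inequality $|re\pm y|\le r\pm e\cdot y+|y|^2/(2r)$. They show that $a-p\cdot y$ and $-(b-p\cdot y)$ are both at most $W'(r)|y|^2/(2r)$. Since also $m\le\lambda(r/2)^{-n-\alpha}$, we get $T_2\le Cr^{1-\alpha}W'(r)$.

*The term $T_3$.* Put $D(y)=W(r+|y|)-W(r)\le W'(r)|y|$. By (11), $a\le b$, $a\le D$ and $-b\le D$. Hence $a\mu_1-b\mu_2\le D|\mu_1-\mu_2|$. Both numbers $\max(|y|,|y\pm re|)$ lie in $[|y|,|y|+r]$, so

$$|\mu_1-\mu_2|\le s|y|^{-n-\alpha}+Cr|y|^{-n-\alpha-1}.$$

Therefore $T_3\le s\int_{B_r^c}D\,d\nu+Cr^{1-\alpha}W'(r)$.

*The term $T_4$.* By rotation invariance, $T_4\le sW'(r)\int_{B_1\setminus B_r}|y_1|\,d\nu$. Adding the four bounds proves the lemma. ∎

**Proposition 7.** *Let $\omega$ satisfy the assumptions on $W$, and suppose $\mathcal R_\omega(r,s(r))\le-c_*<0$ for $0<r<1$. Let $u$ be bounded and continuous in an open set $\Omega$. Assume one of the following.*

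*(i) $\varepsilon\Delta u+L_ku=f$ in $\Omega$, where $0\le\varepsilon\le1$, $|f|\le F$, and $|k(x,y)-k(z,y)|\le s(|x-z|)$ for $x,z\in\Omega$. If $\varepsilon>0$, assume $u\in C^2(\Omega)$.*

*(ii) $M^+u\ge-F$ and $M^-u\le F$ in $\Omega$, and $s\equiv\Lambda-\lambda$.*

*Then for every compact $E\subset\Omega$,*

$$|u(x)-u(z)|\le C\big(\|u\|_\infty+F\big)\,\omega(|x-z|),\qquad x,z\in E.$$

*The constant $C$ depends only on $n,\alpha,\Lambda,E,\Omega,c_*$ and $\omega(1)$.*

**Proof.** Normalize so that $|u|\le1$ and $F\le1$. Choose a smooth $\psi:\mathbb R^n\to[0,2]$ with $\psi=0$ on $E$ and $\psi=2$ outside a compact set $E'\subset\Omega$. Fix $0<r_0<\min(1,\operatorname{dist}(E',\Omega^c))$. Take $A\ge2/(r_0\omega(1))$, so that $A\omega(r_0)\ge2$ by concavity.

Suppose that $u(x)-\psi(x)-u(z)-A\omega(|x-z|)$ is positive somewhere. Positivity forces $x\in E'$ and $0<|x-z|<r_0$, so the global maximum is attained at such a pair $(x,z)$. Put $v=u-\psi$ and $W=A\omega$, and let $r,p$ be as in Lemma 6.

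Replacing $W$ by its tangent line at $r$ gives smooth test functions. One touches $u$ from above at $x$ with gradient $p+\nabla\psi(x)$. The other touches $u$ from below at $z$ with gradient $p$.

In case (i), take $k_1=k(x,\cdot)$ and $k_2=k(z,\cdot)$. In case (ii), take the kernels that realize $M^+$ at $x$ and $M^-$ at $z$. If $\varepsilon>0$, translating $x$ and $z$ together shows that $\Delta u(x)-\Delta u(z)\le\Delta\psi(x)$. In every case the equation and Lemma 6 give

$$-2-C\|\psi\|_{C^2}\le\int\delta_pv(x,y)k_1\,d\nu-\int\delta_pu(z,y)k_2\,d\nu\le A\,\mathcal R_\omega(r,s(r))\le-Ac_*.$$

This is impossible for large $A$. ∎

### Proof of Theorem 2(a)

Put $q(r)=r+r^\alpha\sigma(r)$. We first check that $\int_0^1dr/q=\infty$. Otherwise $r/q(r)\le\int_0^rds/q\to0$. Then $q(r)\le2r^\alpha\sigma(r)$ for small $r$, and (1) would hold.

For $0<c\le\alpha$, let $\omega(r)=\exp(-c\int_r^1ds/q)$ on $(0,1]$ and $\omega=1$ on $[1,\infty)$. Then $\omega(0+)=0$. On $(0,1)$ we have $\omega(r)\ge r^\alpha$ and $\omega'=c\omega/q$. The function $q$ is locally Lipschitz with $q'\ge1$ a.e., so $\omega''=c\omega(c-q')/q^2\le0$ a.e. Thus $\omega$ is a concave modulus.

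Since $\omega(r+|y|)-\omega(r)\le\omega'(r)\min(|y|,1)$ and $\alpha<1$, the bracket in $\mathcal R_\omega$ is at most $C\omega'(r)$. With $c_1=2^{1+\alpha}\lambda\kappa/\alpha$,

$$\mathcal R_\omega(r,\sigma(r))\le r^{-\alpha}\big(-c_1\omega+Cq\,\omega'\big)=-(c_1-Cc)\,r^{-\alpha}\omega(r)\le-c_1/2\tag{12}$$

if $c$ is small in terms of $n,\alpha,\lambda,\Lambda$. Apply Proposition 7(i). ∎

### Proof of Theorem 3(a)

Write $\ell=\log(1/r)$. Let $\omega(r)=(N+\ell)^{-\gamma}$ on $(0,1]$, extended by a constant, with $N\ge2(\gamma+1)$. Then

$$\sqrt r\,\omega'(r)=\gamma e^{\ell/2}(N+\ell)^{-\gamma-1}$$

is nonincreasing in $r$. Hence $\omega$ is concave and $\omega(r+t)-\omega(r)\le2\omega'(r)\sqrt{rt}$. The last integral in $\mathcal R_\omega$ is therefore at most $C\omega'(r)$.

We have $\int_{B_1\setminus B_r}|y_1|\,d\nu=2\kappa\ell$. By the choice of $\gamma$,

$$4\lambda\kappa\,\omega(r)/r=2\kappa(\Lambda-\lambda)(N+\ell)\,\omega'(r).$$

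The terms containing $\ell\,\omega'(r)$ in $\mathcal R_\omega(r,\Lambda-\lambda)$ thus cancel exactly, and

$$\mathcal R_\omega(r,\Lambda-\lambda)\le\big(C-2\kappa(\Lambda-\lambda)N\big)\,\omega'(r),$$

with $C$ independent of $N$. For large $N$ this is at most $-\omega'(r)\le-\gamma N^{-\gamma-1}$. Apply Proposition 7(ii). ∎

## 6. Existence

In this section $0<\alpha<1$. We use the following form of stability.

**Lemma 8.** *Let $k_j\to k\in\mathcal K_\sigma$ uniformly and let $0\le\varepsilon_j\to0$. Let $u_j$ be uniformly bounded solutions of $\varepsilon_j\Delta u_j+L_{k_j}u_j=f_j$ in $\Omega$, classical if $\varepsilon_j>0$. Suppose that $u_j\to u$ weakly-$*$ in $L^\infty(\mathbb R^n)$, and that $u_j\to u$ and $f_j\to f\in C(\Omega)$ locally uniformly in $\Omega$. Then $L_ku=f$ in $\Omega$.*

**Proof.** Let $\varphi$ touch $u$ from above at $x$. We may assume the contact is strict. For small $r$, the maximum of $u_j-\varphi$ over $\overline{B_{2r}(x)}$ is attained at points $x^j\to x$. With $p_j=\nabla\varphi(x^j)$, for large $j$,

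$$f_j(x^j)\le C\varepsilon_j+Cr^{2-\alpha}+\int_{B_r^c}\delta_{p_j}u_j(x^j,y)\,k_j(x^j,y)\,d\nu.$$

In the variable $z=x^j+y$, the weights in the last integral converge in $L^1(\mathbb R^n)$. So we can let $j\to\infty$, and then $r\to0$, to obtain (2). The supersolution inequality is proved in the same way. ∎

### Proof of Theorem 2(b)

Let $k_j$ be mollifications of $k$ in $x$. They belong to $\mathcal K_\sigma$, converge uniformly to $k$, and are each Lipschitz in $x$ uniformly in $y$. Choose smooth $f_j\to f$ uniformly on $\overline B$. Choose $g_j\in C_c^\infty(\mathbb R^n)$ with $|g_j|\le\|g\|_\infty$ and $g_j\to g$ a.e. We solve

$$j^{-1}\Delta u_j+L_{k_j}u_j=f_j\ \text{ in }B,\qquad u_j=g_j\ \text{ outside }B.\tag{13}$$

Suppose a solution that is continuous on $\mathbb R^n$ and $C^2$ in $B$ has a maximum $u_j(x)>\|g_j\|_\infty$. Then $x\in B$, and

$$f_j(x)\le-\lambda\,\nu\{|y|>\operatorname{diam}B\}\,\big(u_j(x)-\|g_j\|_\infty\big).$$

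The same argument applies to $-u_j$. Hence $\|u_j\|_\infty\le\|g_j\|_\infty+C_B\|f_j\|_\infty$. In particular, the homogeneous problem has only the zero solution.

Fix $0<\theta<1-\alpha$. Let $Y$ be the space of $v\in C^{2,\theta}(\overline B)$ that vanish on $\partial B$, extended by zero. For every bounded Lipschitz $v$ on $\mathbb R^n$,

$$|v(x+y)-v(x)-v(z+y)+v(z)|\le2\operatorname{Lip}(v)\min(|y|,|x-z|),$$

and $\int\min(|y|,h)\,d\nu=Ch^{1-\alpha}$. Since $k_j$ is Lipschitz in $x$, it follows that $L_{k_j}$ is bounded from $Y$ to $C^{1-\alpha}(\overline B)$, and that $L_{k_j}g_j\in C^{1-\alpha}(\overline B)$. Thus $L_{k_j}:Y\to C^\theta(\overline B)$ is compact.

The Laplacian is an isomorphism from $Y$ to $C^\theta(\overline B)$ [6, Theorem 6.14]. The Fredholm alternative now gives a solution $u_j\in g_j+Y$ of (13).

By (12) and Proposition 7(i), the $u_j$ are locally equicontinuous in $B$. A subsequence converges locally uniformly in $B$, and it converges to $g$ a.e. outside $B$. Lemma 8 completes the proof. ∎

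### Proof of Corollary 4

(a) Solve (13) with $B=B_1$ and $f_j=0$. This step did not use the divergence of the integral. On each ball compactly contained in $B_1\setminus Z$, the $k_j$ are uniformly Lipschitz in $x$ for large $j$. So (12) and Proposition 7(i) apply there with a linear modulus.

A subsequence of $u_j$ therefore converges locally uniformly in $B_1\setminus Z$, and a.e. in $\mathbb R^n$. By Lemma 8, the limit solves the equation in $B_1\setminus Z$. The second assertion follows from Theorem 1.

(b) Apply Theorem 2(b) to each mollified kernel $k_j$, using a linear modulus. This gives solutions of $L_{k_j}u_j=0$ in $B_2$ with $|u_j|\le1$ and $u_j=\operatorname{sgn}x_1$ outside $B_2$.

Suppose all $u_j$ obeyed $\eta$ in $B_{1/2}$. By Arzelà–Ascoli, weak-$*$ compactness and Lemma 8, a subsequential limit would be a continuous solution of $L_ku=0$ in $B_{1/2}$. It would equal $\operatorname{sgn}x_1$ a.e. outside $B_2$, contradicting Theorem 1. So $|u_j(x)-u_j(a)|>\eta(|x-a|)$ for some $j$ and some $a,x\in B_{1/2}$. Translate $a$ to the origin. ∎

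## 7. Proof of Theorem 3(b)

Now $\alpha=1$. Write $\ell=\log(1/t)$ and let $h_0(t)=\ell^{-\gamma}\exp(2\gamma\ell^{-1/2})$. Then

$$\frac{th_0'}{h_0}=\frac\gamma\ell\big(1+\ell^{-1/2}\big),\qquad\frac{th_0''}{h_0'}\to-1\quad\text{as }t\to0.\tag{14}$$

Choose $t_0$ so that $-3/2\le th_0''/h_0'\le-1/2$ on $(0,2t_0]$. Put

$$h(t)=\int_0^t\chi(s/t_0)\,h_0'(s)\,ds,\qquad U(t)=\operatorname{sgn}(t)\,h(|t|).$$

The function $h$ is bounded, nondecreasing, smooth on $(0,\infty)$, and equal to $h_0$ on $(0,t_0]$. Since $\sqrt t\,h'$ is nonincreasing, $h$ is concave and $th'\le h/2$. In particular, $h(t)/\sqrt t$ is nonincreasing. On $(0,t_0]$, the function $t^{3/2}h'$ is nondecreasing.

For $0<t<1$ define

$$\delta(y)=U(t+y_1)-U(t)-h'(t)y_1,\qquad A(t)=\int_{B_1}\delta\,d\nu,\qquad P(t)=\int_{B_1}\delta^+\,d\nu.$$

*Step 1: estimates for $A$.* Let $D(s)=U(t+s)+U(t-s)-2U(t)$ for $s>0$. For $s\le t$, concavity gives $D(s)\le0$. For $s>t$,

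$$D(s)=h(s+t)-h(s-t)-2h(t)\le h(2t)-2h(t)\le0.$$

Symmetrizing and using (3), we get

$$0\ge A(t)\ge\kappa\int_0^\infty D(s)\,s^{-2}\,ds.$$

Now let $t$ be small, and consider three ranges.

* For $s\le t/2$, the bounds on $th''/h'$ give $D(s)\ge-Ch'(t)s^2/t$.
* For $t/2<s\le t$, we have $D(s)\ge h(t-s)-h(t)$, and
$$\int_0^t\big(h(t)-h(z)\big)\,dz=\int_0^tz\,h'(z)\,dz\le2t^2h'(t).$$
* For $s>t$, we have $D(s)\ge-2h(t)$.

Together these give

$$A(t)\ge-2\kappa\,h(t)/t-Ch'(t).\tag{15}$$

*Step 2: estimate for $P$.* Let $t$ be small and put $\tau=t\ell^2$. For $y_1=-s<-\tau$,

$$\delta(y)=h'(t)s-h(s-t)-h(t)\ge h'(t)s-2h(t)\sqrt{s/t}.$$

In polar coordinates,

$$\int_{B_1\cap\{y_1>\tau\}}y_1\,d\nu=\int_{\{\theta_1>0\}}\theta_1\log^+\frac{\theta_1}\tau\,d\theta\ge\kappa\log\frac1\tau-C.$$

By (3) and (14), the integral of $2h(t)\sqrt{|y_1|/t}$ over $\{y_1<-\tau\}$ is $4\kappa h(t)/(t\ell)\le Ch'(t)$. Hence

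$$P(t)\ge h'(t)\big(\kappa\ell-2\kappa\log\ell-C\big).\tag{16}$$

Combine (14), (15) and (16) with $2\lambda=\gamma(\Lambda-\lambda)$. For all sufficiently small $t$,

$$\int_{B_1}(\Lambda\delta^+-\lambda\delta^-)\,d\nu=\lambda A+(\Lambda-\lambda)P\ge\kappa(\Lambda-\lambda)\,h'(t)\Big(\frac{\ell}{1+\sqrt\ell}-C\log\ell\Big)\ge0.$$

For $t$ bounded away from $0$, the integral on the left is bounded. So for all $0<t<1$,

$$\int_{B_1}(\Lambda\delta^+-\lambda\delta^-)\,d\nu\ge-C,\qquad\int_{B_1}(\lambda\delta^+-\Lambda\delta^-)\,d\nu\le\lambda A(t)\le0.\tag{17}$$

*Step 3: an exact solution.* Let $u(x)=U(x_1)+w_R(x_1)$ with $R>2$. Take $x\in B_1$ with $x_1=t>0$. Since $w_R$ is linear on $[-2,2]$, it does not affect the compensated increments for $|y|<1$.

For $|y|\ge1$ the increment is $u(x+y)-u(x)$. Both $U$ and $w_R$ are nondecreasing, so

$$\int_{B_1^c}|u(x+y)-u(x)|\,d\nu\ge\int_{B_{R-1}\setminus B_1}|y_1|\,d\nu=2\kappa\log(R-1).$$

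On the other hand, $|w_R(t+s)+w_R(t-s)-2w_R(t)|\le4$. By symmetrization,

$$\Big|\int_{B_1^c}\big(u(x+y)-u(x)\big)\,d\nu\Big|\le C,$$

with $C$ independent of $R$. The integrands of $M^\pm$ have the form $\frac{\Lambda+\lambda}2a\pm\frac{\Lambda-\lambda}2|a|$, where $a$ is the compensated increment. Therefore (17) gives

$$M^+u(x)\ge\kappa(\Lambda-\lambda)\log(R-1)-C,\qquad M^-u(x)\le C-\kappa(\Lambda-\lambda)\log(R-1).$$

Fix $R$ large. Since $u$ is odd, we obtain $M^-u<0<M^+u$ throughout $B_1\setminus\{x_1=0\}$.

At these points let $k^\pm(x,y)\in\{\lambda,\Lambda\}$ be the Borel kernels that realize $M^\pm u(x)$, chosen according to the sign of $\delta_{\nabla u(x)}u(x,y)$. Define

$$k(x,y)=\frac{M^+u(x)\,k^-(x,y)-M^-u(x)\,k^+(x,y)}{M^+u(x)-M^-u(x)},$$

and put $k=\lambda$ for all other $x$. The formula is a convex combination, so $\lambda\le k\le\Lambda$. By construction, $L_ku=0$ classically in $B_1\setminus\{x_1=0\}$.

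As $x_1\to0$ from either side, $u(x)/x_1\to+\infty$. So no $C^2$ function touches $u$ from above or below on $\{x_1=0\}$, and $u$ is a viscosity solution in all of $B_1$. Finally, $u(x)\sim\operatorname{sgn}(x_1)\,|\log|x_1||^{-\gamma}$. Dividing $u$ by $\|u\|_\infty$ completes the proof. ∎
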